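\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

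\title[An integral converse theorem]{An integral converse theorem for Borcherds products on $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every level $N$, the image of the Borcherds lift on weight $1/2$ forms with integer coefficients. It is a direct summand of the group of modular forms for $\Gamma_0(N)$ with integer coefficients and Fricke invariant Heegner divisor. It is the whole group unless some weight $2$ newform of level dividing $N$ has odd analytic rank at least three. This refines the converse theorem of Bruinier and Schwagenscheidt to a statement over $\Z$, with no prime inverted and no power taken. We also find the order of a finite multiplier system up to a divisor of $24$, and show that for almost all twists a finite multiplier system is trivial.
\end{abstract}

\maketitle

\section{Introduction}

In level one, Borcherds' product expansions take the form of an isomorphism of abelian groups \cite[Theorem 14.1]{Bo1}. Its source consists of the weakly holomorphic forms of weight $1/2$ in Kohnen's plus space with integer coefficients. Its target consists of the meromorphic modular forms of integral weight for characters of $\SL_2(\Z)$ with integer coefficients, leading coefficient $1$, and no zeros or poles other than cusps and CM points. The lift was later constructed for all even lattices of signature $(2,n)$ \cite{Bo2}. For $n\geq 2$ there are converse theorems for large classes of lattices, see \cite{Br,St,Me}. For $\Gamma_0(N)$, Zagier \cite{Za} and Kim \cite{Ki} gave explicit products in certain levels where the Fricke group has genus zero. Arbitrary $N$ was treated by Bruinier and Schwagenscheidt \cite{BS}, building on work of Bruinier and Ono \cite{BO}. Their theorems give the level $N$ analogue of Borcherds' isomorphism after tensoring with $\Q$, but they control neither the denominators of the input nor the order of the multiplier system. Here we prove the analogue over $\Z$ for all $N$. We now state the results precisely.

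\subsection{An integral converse theorem}
We use the notation of \cite{BS}. Thus $D_N=\Z/2N\Z$ with the quadratic form $Q(\gamma)=\gamma^2/4N$, and $\rho_N$ is the Weil representation on $\C[D_N]$. We write $H^+_{1/2,\rho_N}$ for the space of harmonic Maass forms of weight $1/2$ which $\xi_{1/2}$ maps to the space $S_{3/2,\overline\rho_N}$ of cusp forms. It contains the spaces $M^!_{1/2,\rho_N}$ and $M_{1/2,\rho_N}$ of weakly holomorphic and holomorphic forms. The holomorphic part of $f\in H^+_{1/2,\rho_N}$ is
\[
\sum_{\gamma\in D_N}\ \sum_{n\equiv\gamma^2\,(4N)}a_f(n,\gamma)\,q^{n/4N}\e_\gamma ,
\]
and we call the terms with $n<0$ its \emph{polar part}. Here $e(x)=e^{2\pi ix}$, and $q$ stands for $e(\tau)$ or $e(z)$ according to context.

Let $\cH_N$ be the group of those $f\in H^+_{1/2,\rho_N}$ with real coefficients $a_f(n,\gamma)$ and integral polar part. For $f\in\cH_N$ the generalized Borcherds product
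\[
\Psi(f,z)=q^{\rho_f}\prod_{n\geq1}(1-q^n)^{a_f(n^2,n)}
\]
is a meromorphic modular form of weight $a_f(0,0)$ for $\Gamma_0(N)$ with a unitary multiplier system \cite[Theorem 6.1]{BO}. It is \emph{of Heegner type}. By this we mean that its divisor on $Y_0(N)$ is a linear combination of Heegner divisors, and that its cuspidal divisor is defined over $\Q$ and Fricke invariant. If $f$ is weakly holomorphic with rational coefficients, the multiplier system has finite order \cite{Bo3}.

Consider the weight $2$ newforms $G$ of level $N_G\mid N$ with odd functional equation and $L'(G,1)=0$. Let $S^0_N\subset S_{3/2,\overline\rho_N}$ be the sum of their isotypical components, and put
\[
r(N)=\dim S^0_N=\sum_G\#\{d\geq1: d^2\mid N/N_G\}.
\]
We will use the two main theorems of \cite{BS} in the following form.
\begin{enumerate}
\item[(A)] Every meromorphic modular form of Heegner type for $\Gamma_0(N)$ with unitary multiplier system and leading coefficient $1$ equals $\Psi(f,z)$ for a unique $f\in\cH_N$ \cite[Theorem 1.1]{BS}.
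\item[(B)] Let $f\in\cH_N$. Then $\xi_{1/2}f\in S^0_N$ if and only if there is a $\vartheta\in M_{1/2,\rho_N}$ with real coefficients such that the multiplier system of $\Psi(f-\vartheta,z)$ has finite order \cite[Theorem 1.3 and Remark 1.4]{BS}.
\end{enumerate}

Let $M^!_{1/2,\rho_N}(\Z)$ be the group of weakly holomorphic forms all of whose coefficients are integers. Let $\cB_N$ be the multiplicative group of meromorphic modular forms of Heegner type for $\Gamma_0(N)$ which have integral weight, a character of finite order, and an expansion in $q^h(1+q\Z[[q]])$ for some $h$. Our main result is the following.

\begin{Theorem}\label{main}
For every $N\geq1$ there is an exact sequence
\[
0\longrightarrow M^!_{1/2,\rho_N}(\Z)\stackrel{\Psi}{\longrightarrow}\cB_N\longrightarrow\Z^{r(N)}\longrightarrow0 .
\]
In particular, $\Psi:M^!_{1/2,\rho_N}(\Z)\to\cB_N$ is an isomorphism if and only if no weight $2$ newform of level dividing $N$ has odd analytic rank at least $3$.
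\end{Theorem}

\begin{Remark}
For $N=1$ this is Borcherds' isomorphism. We also have $r(N)=0$ whenever the Fricke group has genus zero, and for $N=37$, while $r(5077)>0$ by \cite{GZ}. The rank of the cokernel comes from (A) and (B). What is new is that the cokernel has no torsion.
\end{Remark}

The product $\Psi(f,z)$ displays only the polar part of $f$ and the coefficients $a_f(n^2,n)$. We have to show that all the other coefficients are integers too. In fact finitely many conditions suffice.

\begin{Theorem}\label{integrality}
Let $f\in M^!_{1/2,\rho_N}$ have integral polar part. Suppose that $a_f(d^2,d)\in\Z$ for all $d\mid N$ with $d^2<N$ and, if $N$ is a square, that $a_f(0,0)\in\Z$. Then all coefficients of $f$ are integers.
\end{Theorem}

A prime $p$ in a denominator of $f$ would produce a holomorphic form of weight $1/2$ modulo $p$ which is not a theta series. We show that there is no such form. Twisted Borcherds products control its components of index prime to $2N$. The remaining components are hardest to reach when $p\mid 2N$, since the matrices of $\rho_N$ are then not $p$-integral. We reach them with the Cartier operator and the Verschiebung of the universal elliptic curve.

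\subsection{The order of the multiplier system}
For suitably normalized $f$, the multiplier system of $\Psi(f,z)$ has finite order exactly when the $a_f(n^2,n)$ are rational \cite{BO,BS}. The next theorem makes this quantitative. It applies to harmonic Maass forms as well.

\begin{Theorem}\label{order}
Let $f\in\cH_N$, and suppose that the multiplier system of $\Psi(f,z)$ has finite order $t$.
\begin{enumerate}
\item For $n\geq1$, the class of $a_f(n^2,n)$ in $\Q/\Z$ depends only on $(n,N)$.
\item Let $m$ be the least common denominator of $a_f(0,0)$ and the $a_f(d^2,d)$ with $d\mid N$. Then $m\mid t$ and $t\mid 24m$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item Both bounds are attained, by $\eta(z)^{24}$ for $N=1$ and by $\eta(z)\eta(4z)$ for $N=4$.
\item The first assertion is closely related to the generalized Ogg conjecture on $J_0(N)(\Q)_{\mathrm{tors}}$, see \cite{Yo}. That conjecture was recently proved in \cite{RT} using the unbounded denominators theorem \cite{CDT} and the Eichler--Shimura relation. We have to allow fractional weights and arbitrary orders at elliptic points, so we give a direct proof with these two tools. The other theorems of this paper do not depend on it.
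\end{enumerate}
\end{Remark}

\subsection{Twisted Borcherds products}
Let $\Delta\neq1$ be a fundamental discriminant and let $r^2\equiv\Delta\ (4N)$. Let $f$ be a harmonic Maass form of weight $1/2$ with real coefficients and integral polar part, for $\rho_N$ if $\Delta>0$ and for $\overline\rho_N$ if $\Delta<0$. Put
\[
\Psi_{\Delta,r}(f,z)=\prod_{n\geq1}P_\Delta(q^n)^{a_f(|\Delta|n^2,rn)},\qquad
P_\Delta(X)=\prod_{b\,(\Delta)}\bigl(1-e(b/\Delta)X\bigr)^{\left(\frac{\Delta}{b}\right)}.
\]
By \cite[Theorems 6.1 and 6.2]{BO} this is a meromorphic form of weight $0$ for $\Gamma_0(N)$ whose zeros and poles are CM points, and its character has finite order if and only if the exponents are rational. As in \cite[Section 1.3]{BS}, no condition on the constant terms of $f$ is needed.

\begin{Theorem}\label{twisted}
Suppose that $\Delta$ has a prime factor not dividing $6N$. Then the following are equivalent.
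\begin{enumerate}
\item The character of $\Psi_{\Delta,r}(f,z)$ has finite order.
\item The character of $\Psi_{\Delta,r}(f,z)$ is trivial.
\item The coefficients $a_f(|\Delta|n^2,rn)$ are integers for all $n\geq1$.
\end{enumerate}
\end{Theorem}

For each $N$ the hypothesis leaves out finitely many $\Delta$.

Section \ref{exponents} contains congruences for exponents and the proof of Theorem \ref{twisted}. In Section \ref{operators} we introduce vector valued forms modulo $p$ and transfer the congruences to them. Section \ref{bad} deals with the primes dividing $2N$. Theorems \ref{main} and \ref{integrality} are proved in Section \ref{proofmain}, and Theorem \ref{order} in Section \ref{prooforder}.

\section{Congruences for the exponents of Borcherds products}\label{exponents}

In the first two lemmas $K$ is a number field with ring of integers $\cO_K$.

\begin{Lemma}\label{gauss}
Let $F\in q^h(1+qK[[q]])$ be a meromorphic modular form of integral weight and trivial character for a congruence subgroup. Suppose that its zeros and poles in $\HH$ are CM points, or that a positive power of $F$ has coefficients in $\cO_K$. Then $F$ has coefficients in $\cO_K$.
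\end{Lemma}

\begin{proof}
There is a non-zero $P\in\Z[X]$ such that $P(j)F^{\pm1}$ are holomorphic on $\HH$, and hence have bounded denominators. So $q^{-h}F$ lies in the fraction field of the normal ring $\cO_K[[q]]$, which settles the second case. In the first case we can take $P$ monic. Then $P(j)$ is a unit in $\Z((q))$, and $F^{\pm1}$ have bounded denominators. At any prime of $K$ the Gauss valuations of $F$ and $F^{-1}$ are at most $0$ and have sum $0$, so both vanish.
\end{proof}

\begin{Lemma}\label{reduction}
Let $\mathfrak l$ be a prime of $K$ above a prime $\ell\nmid N$. Let $G$ be meromorphic on $\HH$, and suppose that for some $t\geq1$ the power $G^t$ is a modular function for $\Gamma_0(N)$ with expansion in $1+q\,\mathfrak l[[q]]$. Then the order of the character of $G$ is a power of $\ell$. The character is trivial if the ramification index of $\mathfrak l$ is less than $\ell-1$.
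\end{Lemma}

\begin{proof}
Choose a prime $\ell_1\equiv11\ (12)$ not dividing $\ell N$. The curve $X=X_0(N\ell_1)$ has no elliptic points, so $t$ divides the order of $G^t$ at every point of $X$ other than the cusps. The curve has good reduction at $\mathfrak l$, and its cusps have distinct reductions \cite{DR}. By the $q$-expansion principle $G^t$ reduces to the constant $1$, so its divisor specializes to $0$. Reading this modulo $t$, we see that $t$ also divides the orders at the cusps.

Thus $\operatorname{div}(G^t)=tD$ with a $K$-rational divisor $D$ which specializes to $0$. Its class is a torsion point in the kernel of reduction of the Jacobian. Such a point has order $\ell^a$ for some $a$, and $a=0$ if the ramification index is less than $\ell-1$ \cite[Appendix]{Ka2}. Hence $G^{\ell^a}$ is invariant under $\Gamma_0(N\ell_1)$. Its character on $\Gamma_0(N)$ therefore factors through the perfect group $\SL_2(\F_{\ell_1})$ and is trivial.
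\end{proof}

Let $\cF_N$ be the group of meromorphic functions
\[
F=q^h\prod_{n\geq1}(1-q^n)^{c(n)}
\]
on $\HH$ such that some positive power of $F$ is a meromorphic modular form for $\Gamma_0(N)$ of even weight with trivial character and integer coefficients. The coefficients of such a product are all integers if and only if its exponents are. In particular the $c(n)$ are rational with bounded denominators.

If the multiplier system of $\Psi(f,z)$ has finite order $t$, then $\Psi(f,z)\in\cF_N$. Indeed, $\Psi(f,z)^t$ has even weight, as the matrix $-1$ shows. Its coefficients are rational because its divisor is defined over $\Q$, and they are integers by Lemma \ref{gauss}.

The next lemma is the Eichler--Shimura congruence, written in terms of multiplicative Hecke operators (compare \cite{Gu}).

\begin{Lemma}\label{eisenstein}
Let $F\in\cF_N$ have exponents $c(n)$, and let $\ell\nmid2N$ be prime. Then $c(\ell n)\equiv c(n)$ modulo $\Z$ for all $n\geq1$.
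\end{Lemma}

\begin{proof}
Up to constant factors, $F(\ell z)$ and $\prod_{b=0}^{\ell-1}F((z+b)/\ell)$ are products with exponents
\begin{equation}\label{UV}
(\mathsf V_\ell c)(n)=c(n/\ell),\qquad(\mathsf U_\ell c)(n)=\ell\,c(\ell n)+\mathbf 1_{\ell\nmid n}\,c(n),
\end{equation}
where functions on the positive integers are extended by zero. Let $G$ be the product of these two functions divided by $F^{\ell+1}$, normalized to have leading coefficient $1$. For suitable $t$ the power $G^t$ is a modular function for $\Gamma_0(N)$ with integer coefficients. From $(1-q^n)^\ell\equiv1-q^{\ell n}$ we get $G^t\equiv1$ modulo $\ell$. By Lemmas \ref{reduction} and \ref{gauss}, the exponents of $G$ are integers.

These exponents are $\ell\delta(n)-\delta(n/\ell)$, where $\delta(n)=c(\ell n)-c(n)$ for integers $n\geq 1$. So in $\Q/\Z$ every $\delta(n)$ is killed by a power of $\ell$, and $\delta(n)=\ell^i\delta(\ell^in)$ for all $i$. Since the denominators are bounded, $\delta(n)\in\Z$.
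\end{proof}

\begin{Proposition}\label{twistprop}
Let $\ell\nmid N$ be an odd prime dividing $\Delta$. If the character of $\Psi_{\Delta,r}(f,z)$ has finite order $t$, then $t$ is a power of $\ell$, and $t=1$ if $\ell\geq5$. Moreover, $t\,a_f(|\Delta|n^2,rn)\in\Z$ for all $n\geq1$.
\end{Proposition}

\begin{proof}
Let $K=\Q(\sqrt\Delta)$, with conjugation $x\mapsto x'$. We have $P_\Delta=1\pm\sqrt\Delta X+\dots\in\cO_K[[X]]$ and $P_\Delta P_\Delta'=1$. The exponents are rational, so $H=\Psi_{\Delta,r}(f,z)^t$ has coefficients in $K$ and satisfies $HH'=1$. By Lemma \ref{gauss} its coefficients lie in $\cO_K$. Conjugation is trivial modulo the prime $\mathfrak l$ above $\ell$. Hence $H^2\equiv1$, and so $H\equiv1$ modulo $\mathfrak l$. Lemma \ref{reduction} gives the assertions on $t$.

Suppose that $H$ has a first non-integral exponent $c$, at the index $n$. After removing the earlier factors we have $H=1\pm c\sqrt\Delta\,q^n+\dots\in\cO_K[[q]]$. This forces $\Delta=4d$ with $d\equiv2,3\ (4)$, and $2c$ is an odd integer. Write $H=A+B\sqrt d$ with $A,B\in\Z[[q]]$. Then $A^2-dB^2=1$, and the coefficient of $q^n$ is zero in $A$ and odd in $B$. If $d$ is odd, the equation gives $A+B\equiv1\ (2)$. If $d$ is even, it gives $A\equiv1\ (2)$, hence $A^2\equiv1\ (4)$ and $B\equiv0\ (2)$. Both conclusions are false at $q^n$.
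\end{proof}

This proves that (1) implies (2) and (3) in Theorem \ref{twisted}. Clearly (2) implies (1), and (3) implies (1) by the criterion of Bruinier and Ono.

\section{Operators on vector valued modular forms modulo $p$}\label{operators}

We use the description of Jacobi forms and vector valued forms by bundles of theta functions, compare \cite{Kr,Ca}. Let $\pi:E\to S$ be an elliptic curve with zero section $o$ and Hodge bundle $\omega$. The line bundle $\cL=\cO(2o)\otimes\pi^*\omega^2$ is trivialized along $o$. The sheaf $\cV_m=\cV_m(E)=\pi_*\cL^m$ is locally free of rank $2m$ and commutes with base change. For an isogeny $\varphi:E\to E'$ of degree $d$ there is a unique isomorphism $\varphi^*\cL_{E'}\cong\cL_E^d$ compatible with the trivializations.

On the Tate curve $\mathbb G_m/q^{\Z}$ with coordinate $\zeta$ we trivialize $\omega$ by $d\zeta/\zeta$. The sections of $\cL^m$ are the series with $\phi(\zeta)=q^m\zeta^{2m}\phi(q\zeta)$. Up to the factors $q^{\gamma^2/4m}$, a basis of $\cV_m$ over $\Z((q))$ is given by
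\[
\theta_{m,\gamma}(q,\zeta)=\sum_{r\equiv\gamma\,(2m)}q^{r^2/4m}\zeta^r\qquad(\gamma\in D_m).
\]

A \emph{form of type $(m,w)$} over a ring $R$ is a homomorphism $s:\cV_m\to\omega^w$ on the moduli stack of elliptic curves over $R$. Its components are
\[
s_\gamma=s(\theta_{m,\gamma})=\sum_{n\equiv\gamma^2\,(4m)}a_s(n,\gamma)q^{n/4m},
\]
and they satisfy $s_{-\gamma}=(-1)^ws_\gamma$. We call $s$ \emph{holomorphic} if no negative powers of $q$ occur. By the transformation law of the $\theta_{m,\gamma}$ \cite[\S5]{EZ}, the forms over $\C$ are the elements of $M^!_{w+1/2,\rho_m}$. The stack is smooth over $\Z$ with geometrically irreducible fibres, so the $q$-expansion principle applies. A form over $\F_p$ is determined by its components, and a complex form with coefficients in $\Z_{(p)}$ is defined over $\Z_{(p)}$.

Evaluation at $o$ is a form of type $(m,0)$, namely the unary theta series $\theta_{1/2,m}$. For $m=1$ it is the surjection in the exact sequence
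\begin{equation}\label{V1}
0\longrightarrow\omega^2\longrightarrow\cV_1\longrightarrow\cO\longrightarrow0 .
\end{equation}
On the Tate curve the inclusion is given by the weak Jacobi form
\begin{equation}\label{phi}
\phi_{-2,1}=\eta^{-6}\bigl(\theta_{1,0}(q,1)\,\theta_{1,1}(q,\zeta)-\theta_{1,1}(q,1)\,\theta_{1,0}(q,\zeta)\bigr).
\end{equation}

From now on we fix a prime $p$, and forms are over $\F_p$ unless stated otherwise. For $s$ of type $(m,0)$ we write $s|U_d$ for the family indexed by $D_{md^2}$ whose component at $\gamma$ is $s_{\gamma/d}$ if $d\mid\gamma$, and $0$ otherwise.

Let $\ell\neq p$ be prime. For $s$ of type $(m,0)$ put $s|V_\ell=\ell^{-1}\sum_\varphi s_{E'}\circ\operatorname{Tr}_\varphi$, where $\varphi:E\to E'$ runs over the $\ell+1$ isogenies of degree $\ell$. This is a form of type $(m\ell,0)$. Evaluation on the Tate curve gives the usual formula
\[
a_{s|V_\ell}(n,\gamma)=a_s(n,\gamma)+a_s(n/\ell^2,\gamma/\ell)\qquad(n\equiv\gamma^2\ (4m\ell)),
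\]
in which the last term is $0$ unless $\ell\mid\gamma$.

If $\ell^2\mid m$, then $E[\ell]$ acts on $\cL^m=[\ell]^*\cL^{m/\ell^2}$. Averaging gives a projector $P_\ell$ from $\cV_m$ onto $\cV_{m/\ell^2}$, and
\[
(s\circ P_\ell)_\gamma=\mathbf 1_{\ell\mid\gamma}\cdot\frac1\ell\sum_{i\,(\ell)}s_{\gamma+2mi/\ell}.
\]
Thus $s\circ P_\ell=s'|U_\ell$, where $s'$ is the restriction of $\ell^{-1}s$ to $\cV_{m/\ell^2}$. The $P_\ell$ commute with each other. We call $s$ \emph{$\ell$-new} if $s\circ P_\ell=0$. All these operations preserve holomorphy.

\begin{Lemma}\label{lift}
If $\ell\geq5$, then every $\ell$-new form lifts to a form over $\Z_{(p)}$, possibly with poles.
\end{Lemma}

\begin{proof}
The bundle $\cV_m$ is a module over the coordinate ring of the Cartier dual of $E[\ell]$. The summand $\ker P_\ell$ is supported on the non-trivial characters, which are classified by $Y_1(\ell)$. So the $\ell$-new forms are the sections of a vector bundle on $Y_1(\ell)$, and this is an affine scheme over $\Z_{(p)}$.
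\end{proof}

We can now apply Section \ref{exponents}. For a different use of Borcherds products in the study of congruences in half-integral weight, see \cite{Wa}.

\begin{Proposition}\label{primitive}
Let $s$ be holomorphic of type $(N,0)$. Let $\Delta\geq1$ be a fundamental discriminant, let $r^2\equiv\Delta\ (4N)$, and let $n\geq1$.
\begin{enumerate}
\item If $\Delta=1$ and $(n,2N)=1$, then $a_s(n^2,rn)=a_s(1,r)$.
\item If $\Delta$ has an odd prime factor $\ell_0\nmid N$, and if $\ell_0\geq5$ or $p=2$, then $a_s(\Delta n^2,rn)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a prime $\ell\nmid6pNn$ with $\left(\frac\Delta\ell\right)=1$, and change $r$ modulo $2N$ so that $r^2\equiv\Delta\ (4N\ell^2)$. The form $(s|V_\ell|V_\ell)\circ(1-P_\ell)$ is holomorphic and $\ell$-new. Its coefficients at the indices in question agree with those of $s$. By Lemma \ref{lift} it is the reduction of some $g\in M^!_{1/2,\rho_{N\ell^2}}$ with coefficients in $\Z_{(p)}$. After multiplication by an integer congruent to $1$ modulo $p$, the polar part of $g$ has coefficients in $p\Z$.

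Hence $f=g/p$ lies in $\cH_{N\ell^2}$. It is weakly holomorphic with rational coefficients, so its products have multiplier systems of finite order. In case (2), Proposition \ref{twistprop} gives $a_f(\Delta n^2,rn)\in\Z_{(p)}$, as required. In case (1), multiplication by $r$ is an automorphism of the quadratic module $D_{N\ell^2}$. We apply Lemma \ref{eisenstein} to the Borcherds product of $\sum_\gamma f_{r\gamma}\e_\gamma$ and obtain $a_f(n^2,rn)-a_f(1,r)\in\Z$.
\end{proof}

Let $D_{N,\ell}$ be the $\ell$-primary part of $D_N$, and put $D'=\bigoplus_{\ell\neq p}D_{N,\ell}$. The next lemma adapts an argument from the newform theory of Skoruppa and Zagier \cite{SZ}.

\begin{Lemma}\label{support}
Let $s$ be of type $(N,0)$, and $\ell$-new for every prime $\ell\neq p$ with $\ell^2\mid N$. Let $\alpha\in D_{N,p}$. If $s_{\alpha+\beta}=0$ for all generators $\beta$ of $D'$, then $s_{\alpha+\beta}=0$ for all $\beta\in D'$.
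\end{Lemma}

\begin{proof}
In this proof $\ell$ runs over the prime factors of $2N$ other than $p$. Choose a prime $\ell_1\nmid6pN$, and put $M=8N\ell_1$. Let $\mathfrak p$ be a prime of $\Z[e(1/M)]$ above $p$, with residue field $k$. On $k[D']=\bigotimes_\ell k[D_{N,\ell}]$ let $\mathsf S_\ell$ be the Fourier transform in the factor at $\ell$, and let $\mathsf T_\ell$ be multiplication by $e(Q(\beta_\ell))$. We claim that these operators preserve
\[
W=\Bigl\{x\in k[D']:\sum_\beta x_\beta s_{\alpha+\beta}=0\Bigr\}.
\]

Lift $s$ to characteristic $0$ on the affine curve $Y_1(\ell_1)$. This gives a weakly holomorphic form $f$ for $\rho_N$ on $\Gamma_1(\ell_1)$ whose expansion at $\infty$ reduces to that of $s$. Lift $x\in W$ to $\Z[e(1/M)]$, and put $h=\sum x_\beta f_{\alpha+\beta}$. Then $h^4$ has weight $2$ and level $\Gamma(M)$, and its expansion vanishes modulo $\mathfrak p$. By \cite[VII, Corollaire 3.12]{DR} the same holds for $h^4|g$ whenever $g\in\SL_2(\Z)$ is congruent to $1$ modulo the $p$-part of $M$. Take $g$ congruent to $\sm0{-1}10$ or $\sm1101$ modulo the $\ell$-part of $M$, and to $1$ modulo the rest. Up to a $\mathfrak p$-unit, $\rho_N(g)$ is then $\mathsf S_\ell$ or $\mathsf T_\ell$. These matrices are symmetric, and the claim follows.

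Let $W_\ell\subset k[D_{N,\ell}]$ be the smallest subspace which is stable under $\mathsf S_\ell$ and $\mathsf T_\ell$ and contains $\e_\beta$ for all generators $\beta$ of $D_{N,\ell}$. By the hypothesis and the claim, $\bigotimes W_\ell\subset W$. So the vector formed by the coefficients of any fixed power of $q$ in the $s_{\alpha+\beta}$ lies in
\begin{equation}\label{perp}
\sum_\ell W_\ell^\perp\otimes\bigotimes_{\ell'\neq\ell}k[D_{N,\ell'}].
\end{equation}
The space $W_\ell^\perp$ is stable under $\mathsf S_\ell$ and $\mathsf T_\ell$, and its elements are supported on $\ell D_{N,\ell}$. By Fourier inversion they are also invariant under translation by $2N/\ell$. Suppose that $v\in W_\ell^\perp$ and $v_\beta\neq0$. The invariance of both $v$ and $\mathsf T_\ell v$ gives $Q(\beta+2N/\ell)=Q(\beta)$ in $\Q/\Z$, that is, $\ell^2\mid N$. Hence either $W_\ell^\perp=0$, or $\ell^2\mid N$ and $P_\ell$ is the identity on $W_\ell^\perp$. The operator $\prod_{\ell^2\mid N}(1-P_\ell)$ therefore kills \eqref{perp}. Since it fixes $s$, the lemma follows.
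\end{proof}

\section{The primes dividing $2N$}\label{bad}

Let $\Fr:E\to E^{(p)}$ and $\Ver:E^{(p)}\to E$ be Frobenius and Verschiebung. A \emph{Frobenius form of type $(m,w)$} is a homomorphism $s:\cV_m(E^{(p)})\to\omega_E^w$ on the moduli stack over $\F_p$. Its components are $s_\gamma=s(\theta_{m,\gamma}(q^p,\zeta))$, and holomorphy is defined as before. Evaluating a form of type $(m,w)$ on $E^{(p)}$ gives a Frobenius form of type $(m,pw)$ with components $s_\gamma(q^p)$. We call it the \emph{pullback} of $s$.

\begin{Lemma}\label{cartier}
Let $s$ be a form of type $(pm,0)$ with $s_\gamma=0$ whenever $p\nmid\gamma$. Then there is a Frobenius form $s'$ of type $(m,1-p)$ with $s'_\gamma=s_{p\gamma}$.
\end{Lemma}

\begin{proof}
The Cartier operator $\Fr_*\Omega_{E/S}\to\Omega_{E^{(p)}/S}$ is surjective, and its kernel is a quotient of $\Fr_*\cO_E$. We tensor with $\cL^m$ and push forward to $S$. Since $R^1\pi_*\cL^{pm}=0$, we obtain a surjection
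\[
C:\cV_{pm}(E)\longrightarrow\cV_m(E^{(p)})\otimes\omega^{p-1}.
\]
On the Tate curve the Cartier operator sends $\zeta^r\,d\zeta/\zeta$ to $\zeta^{r/p}\,d\zeta/\zeta$ if $p\mid r$, and to $0$ otherwise. So $C$ sends $\theta_{pm,p\gamma}$ to $\theta_{m,\gamma}(q^p,\zeta)$, and its kernel is spanned by the $\theta_{pm,\gamma}$ with $p\nmid\gamma$. Thus $s$ kills the subbundle $\ker C$ on the Tate curve, hence everywhere, and it factors through $C$.
\end{proof}

\begin{Lemma}\label{verschiebung}
Let $s\neq0$ be a holomorphic Frobenius form of type $(pm,w)$. Then for some $0\leq i\leq p-1$ there is a holomorphic form $s'\neq0$ of type $(m,w+i)$, which in the case $i=p-1$ satisfies $s_\gamma=s'_{\gamma\bmod 2m}$ for all $\gamma\in D_{pm}$.
\end{Lemma}

\begin{proof}
The group scheme $\ker\Ver$ acts on $\cV=\cV_{pm}(E^{(p)})=\pi_*\Ver^*\cL^m$. Its invariants are $\cV_m(E)$, also after any base change. Its Cartier dual is $\ker\Fr$, so $\cV$ is a module over the coordinate ring $\mathcal A$ of $\ker\Fr$. Locally $\mathcal A=\cO_S[x]/(x^p)$. The augmentation ideal $I$ satisfies $I/I^2=\omega$, and the invariants are the sections killed by $I$.

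In each geometric fibre $\cV$ has dimension $2pm$, and the kernel of $x$ has dimension $2m$. So all Jordan blocks of $x$ have size $p$. By Nakayama's lemma and a comparison of ranks, $\cV$ is locally free over $\mathcal A$. Hence for $i+j=p-1$ multiplication gives an isomorphism
\[
\omega^i\otimes I^j\cV/I^{j+1}\cV\ \cong\ I^{p-1}\cV=\cV_m(E).
\]
Take $j$ maximal with $s(I^j\cV)\neq0$. Then $s$ induces a non-zero form $s'$ of type $(m,w+i)$.

On the Tate curve $\ker\Ver$ is generated by the point $q\in\mathbb G_m/q^{p\Z}$. It acts by the operator
\[
u:\theta_{pm,\gamma}(q^p,\zeta)\longmapsto\theta_{pm,\gamma+2m}(q^p,\zeta).
\]
The algebra $\mathcal A$ is the group algebra of $\langle u\rangle$, and $u-1$ corresponds to $\pm d\zeta/\zeta$ in $I/I^2$. Moreover, $(u-1)^{p-1}=1+u+\dots+u^{p-1}$ sends $\theta_{pm,\gamma}(q^p,\zeta)$ to $\theta_{m,\gamma}(q,\zeta)$. After adjusting the sign of $s'$ we get
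\[
s'_{\gamma\bmod2m}=s\bigl((u-1)^j\theta_{pm,\gamma}(q^p,\zeta)\bigr).
\]
So $s'$ is holomorphic, and for $j=0$ this is the asserted identity.
\end{proof}

\begin{Lemma}\label{base}
Let $p\nmid m$, and let $s$ be a holomorphic Frobenius form of type $(m,w)$.
\begin{enumerate}
\item If $w<-p/2$, then $s=0$.
\item Let $p=2$, and suppose that $s_\gamma=0$ for all odd $\gamma$. If $w<0$, then $s=0$. If $w=0$, then all components are constant.
\item Let $p=2$ and $w=-1$, and let $\gamma$ be odd. If $s_\gamma$ involves only powers $q^{n/2m}$ with $n\equiv1\ (4)$, then $s_\gamma=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We reduce to scalar forms on a connected modular curve over $\overline{\F}_p$ of level prime to $p$. If such a form is holomorphic at all cusps, it vanishes in negative weight and is constant in weight $0$.

Let $p$ be odd. For a suitable power $M$ of $2m$, the function $\eta^{-3}\theta_{m,\gamma}$ is a section of $\cV_m\otimes\omega^{-1}$ on $Y(M)$ over $\Z[1/M,e(1/M)]$. Its expansion at any cusp is $\eta^{-3}$ times a constant linear combination of the $\theta_{m,\nu}$. Reduce this section, pull it back by the absolute Frobenius of the base, and apply $s$. We obtain a scalar form $h$ of weight $w-p$ with expansion $\eta^{-3p}s_\gamma$. The form $h^8\eta^{24p}$ has weight $8w+4p$ and expansion $s_\gamma^8$, and it is holomorphic at all cusps. This proves (1) for odd $p$.

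Now let $p=2$, and fix $\nu\in\Z$. We work on a connected component $Y$ of $Y(3m)$ over $\overline{\F}_2$ with a chosen cusp $\infty$. Let $E\to E'$ be the isogeny whose kernel is $\mu_m$ at $\infty$, and let $x\in E[m]$ be the point which is $q^{\nu/m}$ there. As $m$ is odd, $\omega_{E'}\cong\omega_E$. Translation by $x$ has a canonical lift to $\cL^m$, namely the unique lift of order dividing $m$ which is inverted by $[-1]$. Pullback from $E'$ followed by this translation is a map $\iota:\cV_1(E')\to\cV_m(E)$. At $\infty$ it sends $\theta_{1,j}$ to $\theta_{m,mj+2\nu}$. At any cusp it sends $\theta_{1,j}$ to a constant linear combination of the $\theta_{m,\gamma}$. Let $\tilde s:\cV_1(E'^{(2)})\to\omega^w$ be the composite of $s$ with the Frobenius twist of $\iota$.

Modulo $2$ we have $\theta_{1,0}(q,1)=1$ and $\theta_{1,1}(q,1)=0$. By \eqref{V1} and \eqref{phi}, the restriction of $\tilde s$ to the subbundle $\omega^4$ is a form $h$ of weight $w-4$ with expansion $s_\gamma/\eta(m\tau)^{12}$, where $\gamma=m+2\nu$. The form
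\[
H=h^2\,\eta(m\tau)^{24}
\]
has weight $2w+4$ and is holomorphic at all cusps. Its expansion $s_\gamma^2$ has no constant term, because $\gamma$ is odd. So if $w\leq-2$, all odd components of $s$ vanish.

If all odd components vanish, then $h=0$, and $\tilde s$ factors through the quotient $\cO$ in \eqref{V1}. It is then a form of weight $w$, holomorphic at all cusps, with expansion $s_{2\nu}$. This proves (2) and completes the proof of (1).

For (3) we argue as in Katz's description of the kernel of $q\,d/dq$ \cite{Ka1}. The form $h$ has weight $-5$. By hypothesis its expansion is a series in $q^{2/m}$. Let $A$ be the Hasse invariant, which has weight $1$, expansion $1$, and simple zeros. The function $A^5h$ on $Y$ has zero differential, so it is a square. Hence $h$ has odd order at each zero of $A$, and $A$ divides $h$. Then $H/A^2$ is holomorphic of weight $0$ without constant term, so $s_\gamma=0$.
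\end{proof}

\begin{Corollary}\label{negative}
For every $m\geq1$ and $w<0$, the only holomorphic form of type $(m,w)$ is $0$.
\end{Corollary}

\begin{proof}
Suppose that $s\neq0$ is a counterexample with $m$ minimal. Its pullback has type $(m,pw)$, so $p\mid m$ by Lemma \ref{base}(1). Lemma \ref{verschiebung} gives a non-zero holomorphic form of type $(m/p,pw+i)$ with $pw+i\leq-1$. This contradicts the choice of $m$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{integrality}}\label{proofmain}

For an exact divisor $c$ of $N$, let $\sigma_c$ be the automorphism of $D_N$ which is $-1$ modulo $2c$ and $1$ modulo $2N/c$. For $d\mid N$ and $g=(d,N/d)$ put
\[
\vartheta_{N,d}=\theta_{1/2,N/g^2}^{\sigma_{d/g}}\big|U_g .
\]
These theta series have integer coefficients. They satisfy $\vartheta_{N,d}=\vartheta_{N,N/d}$ and $\vartheta_{N,d}|U_\ell=\vartheta_{N\ell^2,d\ell}$. Those with $d^2\leq N$ form a basis of $M_{1/2,\rho_N}$, and
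\begin{equation}\label{eta}
\Psi(\vartheta_{N,d},z)=\eta(dz)\eta(Nz/d),
\end{equation}
see \cite[Lemma 4.1 and Corollary 4.3]{BS}. The basis statement is a form of the Serre--Stark theorem \cite{SS,SZ}. We need to know that it persists modulo every prime, including those dividing $2N$.

\begin{Proposition}\label{theta}
For all $p$ and $N$, every holomorphic form of type $(N,0)$ over $\F_p$ lies in the span $\Theta_N$ of the reductions of the $\vartheta_{N,d}$.
\end{Proposition}

\begin{proof}
We use induction on $N$. Let $s$ be such a form. If $N=1$, then by \eqref{phi} the restriction of $s$ to $\omega^2$ is a holomorphic scalar form of weight $-2$, hence zero. By \eqref{V1}, $s$ is a constant multiple of $\theta_{1/2,1}$.

Let $N>1$. The classes $r\in D_N$ with $r^2\equiv1\ (4N)$ are the $\sigma_c(1)$. The coefficient of $\vartheta_{N,c}$ at $(1,r)$ is $1$ if $r=\pm\sigma_c(1)$, and $0$ otherwise. After subtracting an element of $\Theta_N$ we may therefore assume that $a_s(1,r)=0$ for all $r$.

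Let $\gamma$ be a generator of $D_N$. Every positive index occurring in $s_\gamma$ has the form $(\Delta n^2,rn)$, where $\Delta$ is a fundamental discriminant, $r^2\equiv\Delta\ (4N)$, and $\Delta n$ is prime to $2N$. If $\Delta\neq1$, then $\Delta$ has a prime factor at least $5$. So $s_\gamma=0$ by Proposition \ref{primitive}.

Let $\Pi$ be the product of the $1-P_\ell$ over the primes $\ell\neq p$ with $\ell^2\mid N$. The difference $s-s\circ\Pi$ is a sum of forms $s'|U_\ell$ with $s'$ holomorphic, so it lies in $\Theta_N$ by induction. We replace $s$ by $s\circ\Pi$, which does not change the components at generators. Now Lemma \ref{support} applies to $s$. If $p\nmid2N$, it gives $s=0$. Otherwise it gives
\[
s_\gamma=0\quad\text{whenever }p\nmid\gamma,
\]
and we distinguish four cases. When $p\mid N$, we let $s'$ be the holomorphic Frobenius form of type $(N/p,1-p)$ with $s'_\gamma=s_{p\gamma}$ provided by Lemma \ref{cartier}.

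\emph{Case 1: $p^2\mid N$.} If $s\neq0$, Lemma \ref{verschiebung} produces from $s'$ a non-zero holomorphic form $s''$ of type $(N/p^2,1-p+i)$. Corollary \ref{negative} forces $i=p-1$. Hence $s=s''|U_p$, and this lies in $\Theta_N$ by induction.

\emph{Case 2: $p$ is odd and divides $N$ exactly once.} Since $1-p<-p/2$, Lemma \ref{base}(1) gives $s'=0$. So $s=0$.

\emph{Case 3: $p=2$ and $N=2m$ with $m$ odd.} Let $\gamma$ be prime to $2m$. Then
\[
s'_\gamma=\sum_{n\equiv\gamma^2\,(2m)}a_s(4n,2\gamma)\,q^{n/2m}.
\]
If $n>0$ and $n\equiv3\ (4)$, then $(4n,2\gamma)=(\Delta b^2,rb)$ with $b$ prime to $N$ and $r^2\equiv\Delta\ (4N)$. Here $\Delta$ is a fundamental discriminant with an odd prime factor not dividing $N$. By Proposition \ref{primitive}(2) these terms vanish, so $s'_\gamma=0$ by Lemma \ref{base}(3). We apply Lemma \ref{support} with $\alpha$ the element of order $2$ in $D_{N,2}\cong\Z/4\Z$. It shows that $s'_\gamma=0$ for all odd $\gamma$. By Lemma \ref{base}(2), $s'=0$ and so $s=0$.

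\emph{Case 4: $p=2$ and $N$ is odd.} Lemma \ref{base}(2), applied to the pullback of $s$, shows that all components are constant. So $s_\gamma=0$ unless $\gamma^2\equiv0\ (4N)$. As $N>1$, we get $s_\beta=0$ for all generators $\beta$ of $D'$. Lemma \ref{support} with $\alpha=0$ gives $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integrality}]
For $d\mid N$ put $\lambda_d(f)=a_f(d^2,d)$ if $d^2<N$, and $\lambda_d(f)=a_f(0,0)$ if $d^2=N$. Let $d,d'$ be divisors of $N$ not exceeding $\sqrt N$. By \eqref{eta} we have $\lambda_d(\vartheta_{N,d'})=\mathbf 1_{d'\mid d}$ if $d^2<N$, and $\lambda_d(\vartheta_{N,d'})=1$ if $d^2=N$. This matrix is unitriangular. Hence a holomorphic form on which all $\lambda_d$ vanish is zero. This holds over $\C$, and by Proposition \ref{theta} over every $\F_p$.

In particular $f$ is determined by its polar part and the $\lambda_d(f)$, and these are rational. Since $M^!_{1/2,\rho_N}$ has a basis with integer coefficients \cite{McG}, $f$ is a rational combination of such forms. Let $t\geq1$ be minimal such that $tf$ has integer coefficients. If a prime $p$ divided $t$, the reduction of $tf$ would be a non-zero holomorphic form over $\F_p$ killed by all $\lambda_d$. So $t=1$.
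\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lift maps $M^!_{1/2,\rho_N}(\Z)$ into $\cB_N$. By (A) it is injective, and every $F\in\cB_N$ equals $\Psi(f,z)$ for a unique $f\in\cH_N$. We obtain a homomorphism
\[
\Xi:\cB_N\longrightarrow S_{3/2,\overline\rho_N},\qquad F\longmapsto\xi_{1/2}f .
\]
If $\Xi(F)=0$, then $f$ is weakly holomorphic. Its polar part is integral, and so are the weight $a_f(0,0)$ and the exponents $a_f(n^2,n)$ of $F$. By Theorem \ref{integrality}, $f\in M^!_{1/2,\rho_N}(\Z)$. Thus the kernel of $\Xi$ is exactly $\Psi(M^!_{1/2,\rho_N}(\Z))$.

It remains to show that the image of $\Xi$ is free of rank $r(N)$. For a cusp form $g$ we have
\[
(g,\xi_{1/2}f)=\sum_{\gamma\in D_N}\sum_{n<0}a_f(n,\gamma)a_g(-n,\gamma)
\]
by \cite[Proposition 3.5]{BF}. Every integral polar part invariant under $\gamma\mapsto-\gamma$ occurs in $\cH_N$ \cite[Lemma 4.4]{BS}. So this pairing identifies $\Lambda=\xi_{1/2}(\cH_N)$ with a subgroup of finite index in the dual of the lattice of integral cusp forms. The orthogonal complement of $S^0_N$ is the sum of the remaining isotypical components. It is defined over $\Q$, because the vanishing of $L'(G,1)$ is invariant under Galois conjugation of $G$ \cite[V, \S1]{GZ}. Hence $\Lambda\cap S^0_N$ is free of rank $r(N)$.

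By (B), this group contains the image of $\Xi$. Also by (B), each of its elements is $\xi_{1/2}f$ for some $f$ with $\Psi(f,z)\in\cF_N$, and a power of this product lies in $\cB_N$. So the image has finite index in $\Lambda\cap S_N^0$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{order}}\label{prooforder}

Let $\mathcal R$ be the field of meromorphic modular functions for congruence subgroups. By the unbounded denominators theorem \cite{CDT}, a holomorphic modular form of integral weight for a finite index subgroup of $\SL_2(\Z)$ with integer coefficients is modular for a congruence subgroup. We apply it to meromorphic modular functions whose poles in $\HH$ have algebraic $j$-invariants. This is permitted, since we may multiply them by an integral polynomial in $j$ and a power of $\eta^{24}$.

\begin{Lemma}\label{oneprime}
Let $F\in\cF_N$ have exponents $c(n)$, and let $\ell$ be any prime. If $c(n)\in\Z$ whenever $v_\ell(n)\leq v_\ell(N)$, then $c(n)\in\Z$ for all $n$.
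\end{Lemma}

\begin{proof}
Let $\kappa$ be the weight of $F$, and put $a=v_\ell(N)$. The function $F|_\kappa g$ is defined up to a constant for $g\in\SL_2(\Q)$, and
\[
\Sigma=\{g\in\SL_2(\Q):(F|_\kappa g)/F\in\mathcal R\}
\]
is a group containing $\Gamma_0(N)$. Write $u(x)=\sm1x01$. For $x\in\Q$ and $\epsilon=e(x)$, the quotient $F(z+x)/F(z)$ is a constant multiple of
\[
G_\epsilon=\prod_{n\geq1}\Bigl(\frac{1-\epsilon^nq^n}{1-q^n}\Bigr)^{c(n)} .
\]
A power of $G_\epsilon$ lies in $\mathcal R$, so $G_\epsilon$ is invariant under a subgroup of finite index. If $\epsilon^{\ell^{a+1}}=1$, the hypothesis gives $G_\epsilon\in\Z[\epsilon][[q]]$. The sums $\sum_\epsilon\epsilon^iG_\epsilon$ over these $\epsilon$ have coefficients in $\Z$, so they lie in $\mathcal R$ by \cite{CDT}. By Fourier inversion each of these $G_\epsilon$ does too. Thus $u(\ell^{-a-1})\in\Sigma$.

Let $\overline\Sigma$ be the closure of $\Sigma$ in $\SL_2(\mathbb A_f)$. It contains the closure $K_0$ of $\Gamma_0(N)$, which is open. Hence $\overline\Sigma=\Sigma K_0$ and $\overline\Sigma\cap\SL_2(\Q)=\Sigma$. For $x\in\Z[1/\ell]$ it follows that $u(x)\in\Sigma$ if and only if its $\ell$-component lies in the open subgroup $\Sigma_\ell=\overline\Sigma\cap\SL_2(\Q_\ell)$. Now $\Sigma_\ell$ contains $u(\ell^{-a-1})\sm10N1$, whose trace is not in $\Z_\ell$. This element is diagonalizable over $\Q_\ell$, and its eigenvalues are not units. Conjugating small unipotent elements by its powers, we see that $\Sigma_\ell$ contains two opposite unipotent subgroups. So $\Sigma_\ell=\SL_2(\Q_\ell)$.

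Therefore $G_\epsilon\in\mathcal R$ for every $\epsilon$ of $\ell$-power order, and $G_\epsilon\in\Z[\epsilon][[q]]$ by Lemma \ref{gauss}. If $n$ were minimal with $c(n)\notin\Z$, then $(1-\epsilon^n)c(n)$ would be an algebraic integer for all such $\epsilon$. This fails when $\epsilon^n$ has order $\ell^2$.
\end{proof}

\begin{Proposition}\label{divisors}
Let $F\in\cF_N$ have exponents $c(n)$. If $c(d)\in\Z$ for all $d\mid N$, then $c(n)\in\Z$ for all $n$.
\end{Proposition}

\begin{proof}
Let $\bar c$ be the reduction of $c$ modulo $\Z$, and suppose that $\bar c\neq0$. After replacing $F$ by a power, we may assume that $\bar c\neq0$ and $p\bar c=0$ for some prime $p$. For a finite set $S$ of primes let
\[
B(S)=\{n\geq1:v_\ell(n)\leq v_\ell(N)\text{ for all }\ell\in S\}.
\]
By Lemma \ref{eisenstein}, $\bar c$ vanishes on $B(S)$ when $S$ is the set of prime factors of $2N$. Choose $S$ minimal such that $\bar c$ vanishes on $B(S)$. Then $S$ is not empty. Pick $\ell_0\in S$, with $\ell_0=p$ if $p\in S$, and put $S'=S\setminus\{\ell_0\}$.

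For $\ell\in S'$ let $k=v_\ell(N)+1$ and $R_\ell=1-\ell^{-k}\mathsf V_\ell^k\mathsf U_\ell^k$, with the operators \eqref{UV} and with $\ell^{-1}$ taken modulo $p$. For $n$ prime to $\ell$, the operator $R_\ell$ acts on the sequence $(\bar c(\ell^in))_{i\geq0}$. It leaves the first $k$ terms unchanged, and it kills every sequence whose first $k$ terms vanish. So $\bar c'=\prod_{\ell\in S'}R_\ell\,\bar c$ agrees with $\bar c$ on $B(S')$ and vanishes on $B(\{\ell_0\})$.

The operators $\mathsf U_\ell$ and $\mathsf V_\ell$ map $\cF_M$ to $\cF_{M\ell}$. Hence $\bar c'$ comes from an element of some $\cF_{N'}$ with $v_{\ell_0}(N')=v_{\ell_0}(N)$. Lemma \ref{oneprime} gives $\bar c'=0$. So $\bar c$ vanishes on $B(S')$, contrary to the choice of $S$.
\end{proof}

\begin{Lemma}\label{24}
The character of every $F\in\cB_N$ has order dividing $24$.
\end{Lemma}

\begin{proof}
After dividing by a power of $\eta^2$, whose character has order $12$, we have a function $G$ of weight $0$ with integer coefficients and a character $\chi$ of finite order. By \cite{CDT}, $\chi$ is trivial on $\Gamma(M)$ for some multiple $M$ of $N$.

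The group $\GL_2(\Z/M\Z)$ acts on the field of modular functions of level $M$ over $\Q(e(1/M))$, and the matrices $\sm100a$ act through the Galois group on the coefficients. They fix $G$ and commute with every diagonal $g\in\SL_2(\Z/M\Z)$. Hence they fix $\chi(g)G$, and so $\chi(g)=\pm1$. Let $u$ be $\sm1101$ or $\sm10N1$. Conjugation by diagonal matrices gives $\chi(u)^{a^2}=\chi(u)$ for all $a$ prime to $M$, so $\chi(u)^{24}=1$. These two matrices and the diagonal ones generate the image of $\Gamma_0(N)$ in $\SL_2(\Z/M\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Put $F=\Psi(f,z)$ and $c(n)=a_f(n^2,n)$. We saw in Section \ref{exponents} that $F^t$ has even weight and integer coefficients. So $F\in\cF_N$ and $m\mid t$.

By M\"obius inversion there are $r_d\in\Q$ with $\sum_{d\mid n}r_d=c(n)$ for all $n\mid N$. We apply Proposition \ref{divisors} to $F/\prod_{d\mid N}\eta(dz)^{r_d}\in\cF_N$ and find that $c(n)\equiv c((n,N))$ modulo $\Z$ for all $n\geq1$. This is (1). It follows that $F^m$ has integer exponents and integral weight, so $F^m\in\cB_N$. Lemma \ref{24} gives $t\mid24m$.
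\end{proof}

\begin{thebibliography}{McG}

\bibitem[Bo1]{Bo1} R. E. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. 120 (1995).

\bibitem[Bo2]{Bo2} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).

\bibitem[Bo3]{Bo3} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999); correction, ibid. 105 (2000).

\bibitem[Br]{Br} J. H. Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra 397 (2014).

\bibitem[BF]{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004).

\bibitem[BO]{BO} J. H. Bruinier and K. Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. 172 (2010).

\bibitem[BS]{BS} J. H. Bruinier and M. Schwagenscheidt, \emph{A converse theorem for Borcherds products on $X_0(N)$}, arXiv:1806.09577.

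\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).

\bibitem[Ca]{Ca} L. Candelori, \emph{Towards a geometric theory of modular forms of half-integral weight}, Ph.D. thesis, McGill University, 2014.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.

\bibitem[EZ]{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem[GZ]{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).

\bibitem[Gu]{Gu} P. Guerzhoy, \emph{On the Hecke equivariance of the Borcherds isomorphism}, Bull. London Math. Soc. 38 (2006).

\bibitem[Ka1]{Ka1} N. M. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601, Springer, 1977.

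\bibitem[Ka2]{Ka2} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. 62 (1981).

\bibitem[Ki]{Ki} C. H. Kim, \emph{Borcherds products associated with certain Thompson series}, arXiv:math/0203076.

\bibitem[Kr]{Kr} J. Kramer, \emph{An arithmetic theory of Jacobi forms in higher dimensions}, J. Reine Angew. Math. 458 (1995).

\bibitem[McG]{McG} W. J. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003).

\bibitem[Me]{Me} I. Metzler, \emph{A new converse theorem for Borcherds products}, arXiv:2512.20701.

\bibitem[RT]{RT} \emph{Rational torsion of modular Jacobians}, preprint (2026), arXiv:2612.16634.

\bibitem[SS]{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. 627, Springer, 1977.

\bibitem[SZ]{SZ} N.-P. Skoruppa and D. Zagier, \emph{Jacobi forms and a certain space of modular forms}, Invent. Math. 94 (1988).

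\bibitem[St]{St} O. Stein, \emph{A converse theorem for Borcherds products and the injectivity of the Kudla--Millson theta lift}, arXiv:2306.17660.

\bibitem[Wa]{Wa} W. Wang, \emph{A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983.

\bibitem[Yo]{Yo} H. Yoo, \emph{The rational torsion subgroup of $J_0(N)$}, arXiv:2106.01020.

\bibitem[Za]{Za} D. Zagier, \emph{Traces of singular moduli}, in: Motives, polylogarithms and Hodge theory, Part I, International Press, 2002.

\end{thebibliography}

\end{document}
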